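\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newtheorem{assumption}[prop]{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calI}{\mathcal{I}}

\begin{document}
\title{Dynamic selection of the smooth profile\\ in the LSW model with encounters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifshitz and Slyozov proposed that rare encounters of particles drive
their coarsening model towards its smooth self-similar profile. We
prove this for time-dependent solutions, in the limit of small volume
fraction $\eps$ and on the time scales $t=\eps^{-\sigma}$, for data
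whose distribution function vanishes at the end of the support with a
power $p>p_c=3.54\ldots$. The solution follows a non-smooth profile
until $t\approx1/\eps$, collapses to a monodisperse state, and is close
to the smooth profile for every non-integer $\sigma>1$. The data need
not be close to a profile, and the result also covers data for which
the classical model has no self-similar limit. The threshold $p_c$ is
explicit, independent of the coagulation kernel, and sharp: for $p<p_c$
the statement fails in the range $1<\sigma<2$.
\end{abstract}
\noindent keywords: \emph{coarsening with encounters},
\emph{selection principle}, \emph{Ostwald ripening}

%---------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------

In the theory of Ostwald ripening due to Lifshitz and Slyozov
\cite{LS} and Wagner \cite{Wa}, the number density $f=f(v,t)$ of
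particles with volume $v$ evolves according to
\begin{equation}\label{LSW}
\partial_tf+\partial_v\big((\theta(t)v^{1/3}-1)f\big)=0 .
\end{equation}
The mean field $\theta$ keeps the total volume constant, which means
\[
\theta=\frac{N}{M_{1/3}},\qquad M_m(t):=\int_0^\infty v^mf(v,t)\,dv,
\qquad N:=M_0 .
\]
There is a family of self-similar solutions $t^{-2}\Phi_p(v/t)$,
$0<p\le\infty$, with compact support. For $p<\infty$ the distribution
function of $\Phi_p$ vanishes with power $p$ at the end of the support,
whereas $\Phi_\infty$ is smooth there. The classical prediction is that
$\Phi_\infty$ is the profile which is observed.

Equation \eqref{LSW} does not support this prediction. Niethammer and
Pego \cite{NP1} showed that the long-time behavior is dictated by the
largest particles of the data, and that a dense set of data has no
self-similar limit. Each $\Phi_p$ is locally stable among data with the
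matching behavior at the end of the support \cite{NV1,NV2}. Global
stability in a time-averaged sense was proved by Conlon and Niethammer
\cite{CN}. Global convergence to $\Phi_p$, $p<\infty$, under a von
Mises type condition on the data is due to Conlon and Dabkowski
\cite{CD}.

\medskip\noindent
The selection mechanism put forward in \cite{LS} is that particles
occasionally meet and merge. If the density is divided by the volume
fraction $\eps\ll1$, the resulting model is
\begin{equation}\label{Model}
\partial_tf+\partial_v\big((\theta v^{1/3}-1)f\big)=\eps\,k(t)\,Q[f],
\qquad M_1=1,\qquad \theta=N/M_{1/3},
\end{equation}
where
\[
Q[f](v)=\frac12\int_0^vK(x,v-x)f(x)f(v-x)\,dx
-f(v)\int_0^\infty K(v,x)f(x)\,dx .
\]
The standard kernel is $K(x,y)=x+y$. The factor $k$ makes the equation
scale invariant. It is either the inverse mean volume, $k=N$, or
$k=1/t$. We use the self-similar variables
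\[
f(v,t)=t^{-2}\Phi(z,\tau),\qquad z=v/t,\qquad\tau=\log t,\qquad
\theta(t)=t^{-1/3}\lambda(\tau).
\]
For the additive kernel and $k=1/t$, Herrmann, Niethammer and
Vel\'azquez \cite{HNV} constructed an isolated, exponentially decaying
self-similar solution of \eqref{Model} that is close to $\Phi_\infty$.
Profiles with algebraic tails exist for a simplified model \cite{HLN}.
The Cauchy problem for coarsening with encounters is treated in
\cite{CG,La}, and the effect of encounters on the dynamics has been
studied formally and numerically, see for instance \cite{CMPS,GLT}. We
know of no published proof that encounters move a time-dependent
solution from the domain of attraction of another profile to
$\Phi_\infty$.

\medskip\noindent
This paper gives such a proof. We fix the data and describe the
solution at the times $t=\eps^{-\sigma}$ as $\eps\to0$. Suppose that
the data vanish with a finite power $p$ larger than
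\begin{equation}\label{pc}
p_c:=\frac{3\,(2^{1/3}-1)}{4-3\cdot2^{1/3}}=3.54\ldots .
\end{equation}
For $\sigma<1$ the limit is $\Phi_p$. At $\sigma=1$ the volume passes to
the particles that were formed in encounters, and for a while almost
all particles have nearly the same size. For every non-integer
$\sigma>1$ the limit is $\Phi_\infty$. The same holds if the power
oscillates slowly in a compact subset of $(p_c,\infty)$, in which case
the solution of \eqref{LSW} does not converge at all.

For $p<p_c$ the collapse still occurs, but the merged particles
remember the data. For instance, the datum $\Phi_p$ leads to
$\Phi_{2p+1}$ for $1<\sigma<2$. We do not determine what happens to
such data for $\sigma>2$. The order of the limits also matters: our
results reach every power of $1/\eps$, but they make no claim about
$t\to\infty$ for fixed $\eps$, or about the stability of the solution
from \cite{HNV}.

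%---------------------------------------------------------------------
\section{Statement of the selection problem}
%---------------------------------------------------------------------

Throughout, $k=N$ or $k=1/t$. The kernel $K$ is continuous, symmetric
and homogeneous of degree one on $(0,\infty)^2$, with
$0<K(x,y)\le x+y$. We prescribe $f(\cdot,1)=f_0$, independently of
$\eps$, and write
\[
T:=\log(1/\eps).
\]
A solution is a function $f\ge0$ that is continuous in $t\geq 1$ with
values in $L^1((1+v^m)dv)$ for all $m$ and satisfies \eqref{Model}
weakly, with $C^1$ test functions of polynomial growth that vanish at
$v=0$. Our statements hold for any solution, so uniqueness for
\eqref{Model} is not needed.

For $0<p\le\infty$ let
\[
z_p:=\frac{1}{2+3/p},\qquad\lambda_p:=(1+z_p)z_p^{-1/3},\qquad
V_p(z):=1+z-\lambda_pz^{1/3}.
\]
The strictly convex function $V_p$ has the zeros $z_p\le z_p^+$, and
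$V_p'(z_p)=-1/p$. The number $a_p:=V_p'(z_p^+)$ is positive for
$p<\infty$, whereas $z_\infty=z_\infty^+=\frac12$ and $a_\infty=0$. The
profiles are $\Phi_p=-F_p'$, where
\[
F_p(z)=m_p\exp\Big(-\int_0^z\frac{dz'}{V_p(z')}\Big)\quad
\text{for }z<z_p,\qquad F_p(z)=0\quad\text{for }z\ge z_p,
\]
and $m_p$ is fixed by $\int F_p\,dz=1$. Since
$V_p(2z_p)=(2-2^{1/3})(1+z_p)-1$, the threshold \eqref{pc} is
characterized by
\begin{equation}\label{Threshold}
p>p_c\iff V_p(2z_p)>0\iff 2z_p>z_p^+ .
\end{equation}
We measure the distance of the solution from $\Phi_p$ by
\[
\Delta_p(\tau):=|\lambda(\tau)-\lambda_p|
+\sup_{z\ge0}\Big|\int_z^\infty\Phi(z',\tau)\,dz'-F_p(z)\Big| .
\]
To describe the data we use $F_0(v):=\int_v^\infty f_0$, the quantiles
$q(s):=\inf\{v:F_0(v)\le e^{-s}\}$, and the functions
\[
w_p(x):=p\,(1-e^{-x/p}),\qquad w_\infty(x):=x .
\]

\begin{assumption}\label{Ass}
The datum $f_0\geq0$ has unit volume and finite moments, and $F_0$ is
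H\"older continuous with some exponent $\alpha>0$. Moreover, $f_0$ is
\emph{of class $P$} for a compact set $P\subset(0,\infty]$. This means
that each sequence $s_j\to\infty$ has a subsequence such that, for some
$p\in P$,
\[
\frac{q(s_j+x)-q(s_j)}{q(s_j+1)-q(s_j)}\longrightarrow
\frac{w_p(x)}{w_p(1)}\qquad\text{for all }x\in\R .
\]
\end{assumption}

For $P=\{p\}$ this condition is familiar from extreme value theory
\cite{HF}. If $p<\infty$, it says that $F_0$ is regularly varying with
power $p$ at the end of its bounded support. The class $\{\infty\}$
contains $\Phi_\infty$ as well as exponential and Gaussian data. If
$q''/q'=-1/p(s)$, where $p(s)$ oscillates between $p_1$ and $p_2$ and
$p'(s)\to0$, then $f_0$ is of class $[p_1,p_2]$. Such data violate the
necessary conditions for convergence in \eqref{LSW} from
\cite{NP1,NV2}.

Our main result is the following selection principle.

\begin{theorem}\label{Thm:Select}
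Let $f_0$ be of class $P$, where $P\subset(p_c,\infty)$ or
$P=\{\infty\}$. Then, for each compact set
$\calC\subset(1,\infty)\setminus\mathbb N$,
\[
\lim_{\eps\to0}\;\sup_{\sigma\in\calC}\Delta_\infty(\sigma T)=0 .
\]
\end{theorem}

\subsubsection*{Formal asymptotics as $\eps\to0$}

We first describe the mechanism heuristically. While the solution is
close to $\Phi_p$, particles move according to $z'=-V_p(z)$. The point
$z_p$ is repelling and $z_p^+$ is attracting. Early encounters put a
number of particles of order $\eps$ beyond $z_p$. These gather in a
narrow peak at $z_p^+$, and at $t\approx1/\eps$ they hold all the
volume.

Merged particles have sizes up to $2z_p$. If $p>p_c$, then by
\eqref{Threshold} some of those formed at time $t$ are placed to the
right of the peak. Their number is of order $\eps/t$, and they approach
the peak like a power of time. The peak thus acquires an algebraic
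flank. Once the peak holds the volume, the mean field is frozen. The
distance of a particle from the peak, measured in $v^{2/3}$, then grows
exponentially at first and linearly later. This turns the algebraic
flank into an exponential tail, and such a tail leads to $\Phi_\infty$.
From then on the encounters renew the tail, in the way described for the
stationary problem in \cite{LS,HNV}.

If $p<p_c$, the earliest merged particles stay in front. They inherit a
power law from the data.

\subsubsection*{Derivation of a Lagrangian description}

A characteristic is a solution of $\dot v=\theta v^{1/3}-1$, followed
until it vanishes. We describe it by any of the variables $v$, $z=v/t$
and $u=v^{2/3}$, so that
\begin{equation}\label{Char}
\dot u=\tfrac23\big(\theta-u^{-1/2}\big).
\end{equation}
Characteristics move apart as time increases. Hence they are unique
backwards in time, even when they end at zero. Let
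$F(v,t):=\int_v^\infty f$. Along a characteristic, \eqref{Model} becomes
\begin{equation}\label{Transport}
\frac{d}{dt}F(v(t),t)=\eps k\,(S-S^-)(v(t),t),
\end{equation}
where
\[
S(v,t):=\frac12\iint\limits_{x,y\le v<x+y}\!\!Kff\,dx\,dy\le N,\qquad
S^-(v,t):=\frac12\iint\limits_{x,y>v}Kff\,dx\,dy\le F(v,t).
\]
The function $n(t):=-\log N(t)$ is continuous and strictly increasing,
and we denote its inverse by $t(s)$. The characteristic of
\emph{level} $s$ is the one that vanishes at time $t(s)$. We write it as
$u(s,t)$, $v(s,t)$ or $z(s,\tau)$, and set
\[
D(s,t):=u(s+1,t)-u(s,t).
\]
For $\eps=0$ this is the size ranking of \cite{NP2} on a logarithmic
scale. For $\eps>0$ the levels below $T$ are determined by the data,
and higher levels by the encounters.

\subsubsection*{Main results and outline of the proofs}

Two further theorems complement Theorem \ref{Thm:Select}. The first
shows that encounters destroy every non-smooth profile, and that
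$\sigma=1$ is exceptional.

\begin{theorem}\label{Thm:Collapse}
Let $f_0$ be of class $P\subset(0,\infty)$. As $\eps\to0$ we have
$\min_{p\in P}\Delta_p(\sigma T)\to0$ locally uniformly in
$0<\sigma<1$. Moreover, there are constants $c,C>0$, times
$t_*=\eps^{-1+o(1)}$ and numbers $N_*\in[c\eps,C\eps]$ such that
\[
\frac1{N(t)}\int_0^\infty|N_*v-1|\,f(v,t)\,dv\longrightarrow0
\qquad\text{uniformly for }t_*\le t\le t_*+cT/\eps .
\]
\end{theorem}

The second shows that $p_c$ cannot be lowered in Theorem
\ref{Thm:Select}.

\begin{theorem}\label{Thm:Sharp}
Let $f_0$ be of class $\{p\}$ with $p<p_c$.
\begin{enumerate}
\item There is a compact set $\calC\subset(1,2)$ with
$\liminf_{\eps\to0}\sup_{\sigma\in\calC}\Delta_\infty(\sigma T)>0$.
\item If $f_0=\Phi_p$, then $\Delta_{2p+1}(\sigma T)\to0$ locally
uniformly in $1<\sigma<2$.
\end{enumerate}
\end{theorem}

We argue along sequences $\eps=\eps_j\to0$, and omit the index $j$ in
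$\eps$, $T$ and the solution. In the next definition $I$ is a bounded
open interval in $(0,\infty)$, or $I=[0,1)$.

\begin{definition}
\begin{enumerate}
\item A sequence of levels $s_j\to\infty$ has \emph{exponent $p$} if
there are times $t_j^\circ$, with $t_j^\circ=1$ or
$n(t_j^\circ)\le s_j-2\sqrt T$, such that
\[
\frac{u(s_j+x,t_j^\circ)-u(s_j,t_j^\circ)}{D(s_j,t_j^\circ)}
\longrightarrow\frac{w_p(x)}{w_p(1)}\qquad\text{for all }x\in\R .
\]
The \emph{levels are of class $P$ on $I$} if each sequence
$s_j\to\infty$ with $\lim s_j/T\in I$ has a subsequence with an
exponent in $P$.
\item The solution has \emph{profile $p$ along} $\tau_j\to\infty$ if
$\Delta_p(\tau_j+\cdot)\to0$ locally uniformly on $\R$. It is \emph{in
phase $P$ on $I$} if each sequence $\tau_j\to\infty$ with
$\lim\tau_j/T\in I$ has a subsequence along which it has a profile in
$P$.
\end{enumerate}
\end{definition}

The proof alternates between these two notions.

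\begin{prop}\label{Prop:A}
If the levels are of class $P$ on $I$, then the solution is in phase
$P$ on $I$.
\end{prop}

\begin{prop}\label{Prop:B}
If $f_0$ is of class $P\subset(p_c,\infty)$, then the levels are of
class $\{\infty\}$ on $(1,2)$.
\end{prop}

\begin{prop}\label{Prop:C}
Let $i\geq0$ be an integer. If the solution is in phase $\{\infty\}$ on
$(i,i+1)$, then the levels are of class $\{\infty\}$ on $(i+1,i+2)$.
\end{prop}

By Corollary \ref{Cor} below, the levels on $[0,1)$ are of the same
class as $f_0$. Theorem \ref{Thm:Select} therefore follows from the
three propositions by induction on $i$. Proposition \ref{Prop:A} also
gives the first assertion of Theorem \ref{Thm:Collapse}.

We prove Proposition \ref{Prop:A} in Section \ref{sec:A}, by compactness
and a rigidity lemma for \eqref{LSW}. Propositions \ref{Prop:B} and
\ref{Prop:C} and the collapse are treated in Section \ref{sec:B}, and
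Theorem \ref{Thm:Sharp} in Section \ref{sec:Sharp}.

Several tools go back to work on \eqref{LSW}. The concavity of the
characteristic flow is exploited in \cite{NP1,Co}, and the sign of the
third derivative of the drift in \cite{CN}. The normalization by the
largest particle in Lemma \ref{Lem:Rigid} comes from \cite{NP1}, and the
reduction to a scalar amplitude is close to the transformation in
\cite{CN,CD}.

%---------------------------------------------------------------------
\section{Proofs}
%---------------------------------------------------------------------

We fix a number $\Sigma$ that exceeds by at least $3$ all values of
$\sigma$ under consideration, and only consider times
$t\le\eps^{-\Sigma}$ and small $\eps$. The positive constants $c$ and
$C$ may depend on $f_0$, $K$, $P$ and on fixed parameters, but not on
$\eps$ or time. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{Auxiliary results}

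\subsubsection{Properties of the characteristics}

\begin{lemma}\label{Lem:Flow}
Let $u_0<u_1<u_2<u_3$ be characteristics. Then
\begin{enumerate}
\item[(i)] $\displaystyle\frac1{3v_1}\le\frac{d}{dt}\log(u_1-u_0)\le\frac1{3v_0}$,
\item[(ii)] $(u_3-u_2)/(u_2-u_1)$ is nonincreasing in time,
\item[(iii)] $\displaystyle\frac{(u_1-u_0)(u_3-u_2)}{(u_2-u_0)(u_3-u_1)}$ is
nondecreasing in time,
\item[(iv)] if $\rho$ is the ratio of the lengths of two subintervals
of $[u_0,u_3]$ whose endpoints are characteristics, then
$\displaystyle\Big|\frac{d}{dt}\log\rho\Big|\le\frac{3}{2u_0}\,\frac{d}{dt}(u_3-u_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_i=u_i^{1/2}$. From \eqref{Char} and
$u^{-1/2}=\frac1\pi\int_0^\infty x^{-1/2}(u+x)^{-1}dx$ we get
\[
\mu_{il}:=\frac{d}{dt}\log|u_l-u_i|=\frac{2}{3r_ir_l(r_i+r_l)}
=\frac2{3\pi}\int_0^\infty\frac{x^{-1/2}\,dx}{(u_i+x)(u_l+x)} .
\]
The first expression gives (i) and (ii). With $b_i=(u_i+x)^{-1}$ we
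have
\[
b_0b_1+b_2b_3-b_0b_2-b_1b_3=(b_0-b_3)(b_1-b_2)\ge0,
\]
which gives (iii). In (iv), both rates lie in
$[\frac13r_3^{-3},\frac13r_0^{-3}]$, and this interval has length at
most $(r_0^{-1}-r_3^{-1})/u_0$.
\end{proof}

\subsubsection{Properties of $N$ and $M_m$}

\begin{lemma}\label{Lem:Apriori}
Let $\ell:=\log(2+t)$, and $W_m:=M_m^{2/(3m-3)}$ for integers $m\ge2$.
Each interval of length $r$ contains at most $Cr^\alpha$ particles.
Moreover,
\[
\frac{c}{\ell t}\le N\le\frac{C\ell}{t},\qquad
\int_1^tk\le CT^2,\qquad
\int_1^t\theta\le C(\ell t)^{2/3},\qquad
M_m\le C_m(\ell t)^{m-1},
\]
and
\begin{equation}\label{Wm}
W_m(t)\le(1+o(1))\Big(W_m(t')+\frac43\int_{t'}^t\theta\Big)
\qquad\text{for }t'\le t .
\end{equation}
On bounded time intervals $\theta$ is bounded uniformly in $\eps$.
\end{lemma}

\begin{proof}
We work on the maximal subinterval of $[1,\eps^{-\Sigma}]$ on which
$\int_1^tk\le T^3$. Let $\Omega(r,t)$ be the supremum of the number of
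particles in an interval $J$ of length $r$. Encounters feed $J$ at a
rate of at most
\begin{equation}\label{Feed}
\eps k\iint_{x+y\in J}xf(x)f(y)\,dx\,dy\le\eps k\,\Omega(r,t).
\end{equation}
Intervals shrink under the backward flow, so Gronwall's lemma gives
$\Omega(r,t)\le2\Omega(r,1)\le Cr^\alpha$.

Let $t_1<t_2$ and $N_1=N(t_1)$, and suppose that $N(t_2)\ge N_1/2$.
Consider the characteristics $v_0<v_1$ on which $F$ equals $N_1/4$ and
$N_1/8$ at time $t_1$. By \eqref{Transport} these values change by at
most $\eps T^3N_1$. Hence both characteristics survive until $t_2$, and
$v_1\le16/N_1$ because $vF\le1$. At time $t_1$ we have
$u_1-u_0\ge cN_1^{1/\alpha+1/3}$. By Lemma \ref{Lem:Flow}(i) this
difference grows exponentially with rate at least $N_1/48$. Therefore
\[
t_2-t_1\le CN_1^{-1}\log(2+N_1^{-1}).
\]
Summing over successive halvings of $N$ gives
$t\le CN^{-1}\log(2+N^{-1})$, and thus $N\le C\ell/t$. In particular
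$\int_1^tk\le CT^2$, so the maximal interval is all of
$[1,\eps^{-\Sigma}]$.

Next, $\dot M_m\le m\theta M_{m-2/3}+C_m\eps kM_m$. Jensen's inequality
for the probability measure $vf\,dv$ gives $M_{m-2/3}\le M_m/W_m$. Hence
$\dot W_m\le\frac43\theta+C_m\eps kW_m$, which implies \eqref{Wm}. On
the other hand, $\dot M_{5/3}\ge\frac53(\theta-M_{2/3})$, while
$M_{2/3}\le N^{1/3}$ and $M_{5/3}\le W_2$. Consequently
\[
\frac53\int_1^t\theta-\frac53\int_1^tN^{1/3}\le W_2(t)
\le(1+o(1))\Big(C+\frac43\int_1^t\theta\Big).
\]
This yields the bound for $\int\theta$, and \eqref{Wm} yields the bound
for $M_m$. Finally, H\"older's inequality gives $N\ge1/M_2$ and
$\theta\le NM_2^{2/3}$.
\end{proof}

\begin{corollary}\label{Cor}
Along each characteristic we have, for $t'\le t$,
\begin{gather}
|F(v(t),t)-F(v(t'),t')|\le C\eps T^2N(t'),\label{T1}\\
F(v(t),t)=(1+o(1))\Big(F(v(t'),t')+\eps\int_{t'}^tk\,S(v(\cdot),\cdot)\Big).
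\label{T2}
\end{gather}
Moreover:
\begin{enumerate}
\item[(i)] $n(t)=\log t+O(\log\ell)$.
\item[(ii)] For each $\eta>0$ we have $F(v(s,t),t)=(1+o(1))e^{-s}$,
uniformly for $n(t)\le s\le n(t)+(1-\eta)T$.
\item[(iii)] A set of at most $2e^{-\sqrt T}N$ particles contributes
$o(1)$ to $M_1$ and $o(N^{2/3})$ to $M_{1/3}$.
\item[(iv)] If $f_0$ is of class $P$, then the levels are of class $P$
on $[0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both formulas follow from \eqref{Transport} and $\int k\le CT^2$.
Assertion (i) restates the bounds for $N$, and (ii) is \eqref{T1} on the
time interval $[t,t(s)]$. Assertion (iii) follows from H\"older's
inequality and $NM_2\le CT^2$.

For (iv), note that by (ii) the value $v(s,1)$ lies between
$q(s-o(1))$ and $q(s+o(1))$ for $s\le(1-\eta)T$. The convergence in
Assumption \ref{Ass} is locally uniform, by monotonicity. Since
$w_p(-L)\le-L$ and $q\geq0$, it also implies $q(s+1)/q(s)\to1$. It is
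therefore not affected by the passage from $v$ to $v^{2/3}$.
\end{proof}

\subsection{From the levels to the profile}\label{sec:A}

\subsubsection{A rigidity lemma}

The next lemma concerns solutions of \eqref{LSW} on $0<t<\infty$,
written in terms of levels.

\begin{lemma}\label{Lem:Rigid}
Let $0<p\le\infty$, let $\theta$ be continuous on $(0,\infty)$, and let
$n:(0,\infty)\to\R$ be an increasing homeomorphism. Let $u(s,\cdot)$ be
the solution of \eqref{Char} that vanishes when $n(t)=s$. Suppose that
for all $t>0$, with $n=n(t)$,
\begin{gather}
\int_n^\infty u^{3/2}e^{-s}\,ds=1,\qquad
\theta\int_n^\infty u^{1/2}e^{n-s}\,ds=1,\label{Ra}\\
e^n\asymp t,\qquad\theta\asymp t^{-1/3},\qquad
u(n+1,t)\asymp D(n+1,t)\asymp t^{2/3}.\label{Rb}
\end{gather}
Suppose also that for $n=s_0<s_1<s_2<s_3$, with $u_i=u(s_i,t)$ and
$w_i=w_p(s_i)$,
\begin{equation}\label{Rc}
\frac{w_1-w_0}{w_2-w_0}\cdot\frac{w_3-w_2}{w_3-w_1}
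\le\frac{u_3-u_2}{u_3-u_1}\le\frac{w_3-w_2}{w_3-w_1}.
\end{equation}
Then $\theta=\lambda_pt^{-1/3}$ and $e^{-s}=t^{-1}F_p(u(s,t)^{3/2}/t)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Normalization.} By \eqref{Rc}, $u$ is concave in $s$. For
fixed $s$ we therefore have $u(s,t')\le C(s-n(t'))t'^{2/3}\to0$ as
$t'\to0$, and \eqref{Char} gives $u(s,t)\le\frac23\int_0^t\theta$. Thus
$\bar u:=\lim_{s\to\infty}u(s,\cdot)$ is a characteristic, and
$\bar u\asymp t^{2/3}$.

We introduce a new time $\xi\in\R$ by $d\xi=\bar u^{-3/2}dt$. In this
proof a dot denotes $d/d\xi$. By \eqref{Rb},
$1+|\xi-\xi'|\asymp1+|n(\xi)-n(\xi')|$. Set
\[
y:=1-u/\bar u,\qquad\kappa:=\theta\bar u^{1/2},\qquad
\beta:=1-\tfrac23\kappa .
\]
Then \eqref{Char} becomes
\begin{equation}\label{yODE}
\dot y=\beta y+y^2h(y),\qquad
h(y):=\frac{2}{3y^2}\Big(\frac1{\sqrt{1-y}}-1-\frac y2\Big)
=\frac14+\frac5{24}y+\cdots .
\end{equation}
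All Taylor coefficients of $h$ are positive, so $h$ and $yh_y/h$ are
increasing. By \eqref{Rb} we have $c\le y(n+1)\le1-c$. Below, $s<s'$ are
two levels, and a prime marks quantities that belong to $s'$.

\emph{Step 2: The amplitude.} We claim that there is a function
$\gamma(\xi)\asymp1$ with
\begin{equation}\label{gamma}
\dot\gamma=\gamma\,(\beta-\gamma/p)
\end{equation}
such that $\omega:=y/\gamma$ satisfies, for all fixed $s<s'$,
\begin{equation}\label{Past}
\omega\to0,\qquad
\int_{\omega'}^{\omega}\frac{dx}{x/p+x^2/4}\to s'-s
\qquad\text{as }\xi\to-\infty .
\end{equation}

Let $p<\infty$. Sending $s_3\to\infty$ in \eqref{Rc} we find
\[
1-e^{-(s-n)/p}\le e^{(s'-s)/p}\,y'/y\le1 .
\]
Hence $A:=\lim_{s\to\infty}e^{s/p}y$ exists and $A\asymp e^{n/p}$.
Integrating \eqref{yODE} for $\log y$ and letting $s\to\infty$ gives
$\dot A=\beta A$. The function $\gamma:=pA/\int_{-\infty}^\xi A$
satisfies $\gamma\asymp1$ and \eqref{gamma}. As $\xi\to-\infty$ we have
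$y\to0$ and $p\log(y/y')\to s'-s$, which gives \eqref{Past}.

Now let $p=\infty$, and write $\nu:=s-n$. We use \eqref{Rc} once with
$s_3\to\infty$, and once with $(s_1,s_2,s_3)=(n+1,s,s+1)$. For
$\nu\ge1$ this gives
\begin{equation}\label{G1}
\frac{y'}{y}\ge\frac{s-n}{s'-n},\qquad y(s)-y(s+1)\ge\frac{c}{\nu^2}.
\end{equation}
Fix $s$, and let $s'=s+L$ with an integer $L\geq1$. During the time in
which $\nu$ decreases from $L$ to $1$, \eqref{yODE} and \eqref{G1} give
\[
\frac{d}{d\xi}\log\frac{y}{y'}=yh(y)-y'h(y')\ge\frac{y-y'}4\ge\frac c\nu .
\]
At the end of this time interval we thus have $y'\le CL^{-c}$. Since $s$
and $L$ are arbitrary, $y\le C\nu^{-c}$ holds at all times.

Next let $s'=s+1$ and $\nu\ge1$. Then $y'\geq y/2$ and
\[
\frac{d}{d\xi}\log\frac{y-y'}{y}
=y'\,\frac{yh(y)-y'h(y')}{y-y'}\ge\frac y8 .
\]
Because $c\nu^{-2}\le(y-y')/y\le1$, we get
$\int_{\{1\le\nu\le L\}}y\,d\xi\le C\log(2L)$. Combining the two
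estimates on dyadic ranges of $\nu$ yields, uniformly in $s$,
\begin{equation}\label{G2}
\int_{\{\nu\ge1\}}y^2\,d\xi\le C .
\end{equation}

Put $B:=\exp\int_0^\xi\beta$ and $E:=B\,(1/y'-1/y)$, now for arbitrary
$s<s'$. For $\nu\ge1$ we have
\[
0\le\frac{d}{d\xi}\log E=yy'\,\frac{h(y)-h(y')}{y-y'}\le Cy^2 .
\]
By \eqref{G2}, $E$ has a positive limit $E_-(s,s')$ as $\xi\to-\infty$,
and $E\asymp E_-$ as long as $\nu\ge1$. Now
$E=B(u'-u)/(\bar uyy')$. As $\xi\to-\infty$, the ratios of the values of
$y$ at fixed levels tend to $1$ by \eqref{G1}. By \eqref{Rc}, the ratios
of differences of $u$ tend to the ratios of the differences of the
levels. Hence $E_-(s,s')=c_0(s'-s)$ with a constant $c_0>0$. The
function $\gamma:=B/(4c_0)$ satisfies \eqref{gamma}. At any given time
we may choose $s=n+1$ and $s'=n+2$. Then $1/y'-1/y\asymp1$, so
$\gamma\asymp1$. Finally, \eqref{Past} holds by construction.

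\emph{Step 3: Comparison.} For $g>0$ and $0<\omega<1/g$ let
$\calV_g(\omega):=\omega/p+\omega^2h(g\omega)$. Then
$\dot\omega=\gamma\calV_\gamma(\omega)>0$. With $h$ evaluated at
$y=g\omega$, the expression
\[
\partial_\omega\log\calV_g=\frac1\omega+\frac{1+yh_y/h}{\omega+1/(ph)}
\]
is increasing in $g$. Thus $\calV_\gamma/\calV_g$ is nonincreasing in
$\omega$ if $\gamma\le g$, and nondecreasing if $\gamma\ge g$. For
constant $g$, the quantity $\Lambda_g:=\int_{\omega'}^\omega
dx/\calV_g(x)$ satisfies
\[
\dot\Lambda_g=\gamma\Big(\frac{\calV_\gamma}{\calV_g}(\omega)
-\frac{\calV_\gamma}{\calV_g}(\omega')\Big).
\]
Together with \eqref{Past} this shows that, whenever $g\omega<1$,
\begin{equation}\label{Compare}
\Lambda_g\le s'-s\quad\text{for }g=\sup\gamma,\qquad
\Lambda_g\ge s'-s\quad\text{for }g=\inf\gamma .
\end{equation}
Let $s(y)$ be the level at position $y$. The second identity in
\eqref{Ra} reads
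$1/\kappa=\int_0^1e^{n-s(y)}\,\frac{dy}{2\sqrt{1-y}}$. We define
\[
G_g(y):=\exp\Big(-\int_y^1\frac{dx}{x/p+x^2h(x)/g}\Big),\qquad
\frac1{\kappa_g}:=\int_0^1G_g(y)\,\frac{dy}{2\sqrt{1-y}},
\]
and note that $\kappa_g$ is strictly increasing in $g$.

Let $g=\sup\gamma$. Since $\gamma$ is bounded and $C^1$ on $\R$, there
are times $\xi_i$ along which $\gamma\to g$ and $\dot\gamma\to0$. By
\eqref{gamma}, $\frac23\kappa\to1-g/p$ along these times. For fixed
$0<y'<y<1$ and large $i$ we can apply \eqref{Compare} to the levels
$s(y)$ and $s(y')$. Letting $i\to\infty$ and then $y\to1$ gives
$\limsup_i e^{n-s(y')}\le G_g(y')$. Therefore
$\frac23\kappa_g+g/p\le1$.

For $g=\inf\gamma$ the same argument, with $s\downarrow n$ in
\eqref{Compare}, gives $\frac23\kappa_g+g/p\ge1$. Hence
$\sup\gamma\le\inf\gamma$. So $\gamma$ is constant,
$\frac23\kappa=1-\gamma/p$, and $e^{n-s}=G_\gamma(y)$. Differentiating
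the last identity along a characteristic gives $\dot n=\gamma$.
Moreover $\bar u^{3/2}=(\kappa-1)t$, so $e^n\asymp t$ forces
$\gamma=\kappa-1$. It follows that $\gamma=z_p$, that
$\theta=\lambda_pt^{-1/3}$, and that $te^{-n}$ is constant. Thus
$s-n=\log(t(s)/t)=\int_0^zdz'/V_p(z')$ with $z=u^{3/2}/t$, and the first
identity in \eqref{Ra} fixes the constant.
\end{proof}

\subsubsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{Prop:A}]
\emph{Step 1: Uniform bounds.} Fix a compact subset of $I$. We consider
times at which $n=n(t)$ is large and $n/T$ belongs to this set. We claim
that
\begin{equation}\label{A1}
D(s+1,t)\le1.1\,D(s,t)\quad\text{for }n\le s\le n+\sqrt T,\qquad
D(n+2,t)\ge c\,D(n+1,t).
\end{equation}
Indeed, a sequence of counterexamples has a subsequence along which the
level $s$, respectively $n$, has an exponent, with $t_j^\circ\le t$.
This contradicts Lemma \ref{Lem:Flow}(ii), respectively Lemma
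\ref{Lem:Flow}(iii) applied to the levels $n,\dots,n+3$.

The first inequality in \eqref{A1} gives
\begin{equation}\label{A2}
u(n+x,t)\le C\,1.1^x\,u(n+1,t)\qquad\text{for }0\le x\le\sqrt T .
\end{equation}
By Corollary \ref{Cor}(ii) and (iii), and since $1.1^{3/2}<e$, we obtain
\[
cN\,v(n+1,t)\le M_1=1\le CN\,v(n+1,t)+o(1).
\]
Since also $cN\,v(n+1,t)^{1/3}\le M_{1/3}\le N^{2/3}$, it follows that
\begin{equation}\label{A3}
u(n+1,t)\asymp N^{-2/3},\qquad\theta\asymp N^{1/3}.
\end{equation}
We now show that, in the same range of levels,
\begin{equation}\label{A4}
D(s+1,t(s))\asymp e^{2s/3},\qquad t(s+1)-t(s)\asymp e^s .
\end{equation}
On $[t(s-1),t(s)]$ both $u(s+1,\cdot)$ and $u(s+2,\cdot)$ are of order
$e^{2s/3}$. Let $t'$ be the first time in this interval at which
$u(s,\cdot)\le\frac12u(s+1,\cdot)$. At time $t(s-1)$ we have
$D(s+1)\ge cD(s)$ by \eqref{A1}. By Lemma \ref{Lem:Flow}(iv) this ratio
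changes only by a bounded factor until $t'$. Thus
$D(s+1,t')\ge ce^{2s/3}$, and the first part of \eqref{A4} follows
because $D$ increases in time. On $[t(s),t(s+1)]$ the quantity
$D(s+1,\cdot)$ grows exponentially with rate at least $ce^{-s}$, and it
stays below $Ce^{2s/3}$. This gives the upper bound for $t(s+1)-t(s)$.
The lower bound follows from $\dot v\ge-1$ and \eqref{A3}.

\emph{Step 2: The limit.} Let $\tau_j\to\infty$ with
$\lim\tau_j/T\in I$, and put $t_j=e^{\tau_j}$, $N_j=N(t_j)$,
$n_j=n(t_j)$. By Corollary \ref{Cor}(i) we may assume that $n_j$ has an
exponent $p\in P$. The functions
\[
\hat u_j(s,t):=N_j^{2/3}u(n_j+s,t_j+t/N_j),\qquad
\hat\theta_j(t):=N_j^{-1/3}\theta(t_j+t/N_j)
\]
solve \eqref{Char}. By Step 1 and Helly's theorem, along a subsequence
the times $N_j(t(n_j+s)-t_j)$ converge for each $s\in\R$ to a limit
$\hat t(s)$, with $\hat t(s+1)-\hat t(s)\asymp e^s$. In particular
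$\hat t_-:=\hat t(-\infty)$ is finite. We may also assume that
$\hat\theta_j\to\hat\theta$ weakly-$*$ in
$L^\infty_{\rm loc}(\hat t_-,\infty)$. By backward uniqueness,
$\hat u_j(s,\cdot)$ converges locally uniformly to the characteristic
$\hat u(s,\cdot)$ of $\hat\theta$ that vanishes at $\hat t(s)$.

We apply Lemma \ref{Lem:Flow}(ii) from the time $t_j^\circ$ on. It shows
that $\hat u(\cdot,t)$ is a concave function of $w_p(s)$ on
$\{s:\hat t(s)>t\}$. Since $\hat u(s+1,t)>\hat u(s,t)$ for all such $s$,
it is strictly increasing and continuous in the interior of this set.
Hence $\hat t$ is strictly increasing and continuous. We denote its
inverse by $\hat n$.

Lemma \ref{Lem:Flow}(ii) and (iii) now give \eqref{Rc} for $\hat u$; for
the lower bound we drop the factor $(u_1-u_0)/(u_2-u_0)\le1$. By
Corollary \ref{Cor}(ii) the rescaled size distributions converge,
locally uniformly in time, to the image of $e^{-s}ds$ on
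$(\hat n,\infty)$ under $\hat u^{3/2}$. By \eqref{A2} and Corollary
\ref{Cor}(iii) the moments of order $\frac13$ and $1$ converge as well.
Thus $\hat\theta_j\to\hat\theta$ locally uniformly, and \eqref{Ra}
holds. If time is counted from $\hat t_-$, then \eqref{Rb} follows from
\eqref{A3} and \eqref{A4}. Lemma \ref{Lem:Rigid} identifies the limit as
the self-similar solution with profile $\Phi_p$ and time origin
$\hat t_-$. Since $\hat n(0)=0$, we have $\hat t_-=-m_p$.

\emph{Step 3: The time origin.} It remains to show that $N_jt_j\to m_p$.
For fixed $L$, Step 2 gives $N_j(t_j-t(n_j-L))\to m_p(1-e^{-L})$. By
\eqref{A4}, and since $t(s)\le Cse^s$ by Lemma \ref{Lem:Apriori},
\[
N_j\,t(n_j-L)\le Ce^{-L}+N_j\,t(n_j-\sqrt{n_j})=Ce^{-L}+o(1).
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\subsection{The particles created by encounters}\label{sec:B}

\subsubsection{Creation of new levels}

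\begin{lemma}\label{Lem:Birth}
Let the solution be in phase $P$ on $I$, and let it have profile $p$
along $\tau_j$, where $\tau_j/T$ tends to a point $\sigma>0$ of $I$.
\begin{enumerate}
\item[(i)] If $v_j$ are characteristics whose positions $z_j(\tau_j)$
converge to a point of $(z_p^+,\infty)$, then
$F(v_j(t),t)\le C\eps e^{-\tau_j}$ for all $t\ge e^{\tau_j}$.
\item[(ii)] If $p>p_c$, there is a solution $\zeta:\R\to(z_p^+,\infty)$
of $\zeta'=-V_p(\zeta)$ such that
\[
z(T+\tau_j+x,\ \tau_j+\tau)\longrightarrow\zeta(\tau-x)
\qquad\text{for all }x,\tau\in\R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_j$ be as in (i). Then $z_j(\tau_j+\cdot)$ converges locally
uniformly to a solution $\zeta:\R\to(z_p^+,\infty)$ of
$\zeta'=-V_p(\zeta)$. Choose $\eta>0$ with
$[\sigma-2\eta,\sigma+2\eta]\subset I\setminus\{0\}$. For $\tau/T$ in
this interval the quantities $\lambda$, $tN$ and $tk$ are bounded. For
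$|\tau-\tau_j|\le\eta T$, estimate \eqref{Wm} with
$t'=\eps^{-(\sigma-2\eta)}$ gives $M_3\le Ct^2$. Therefore
\[
\calS(z,\tau):=t\,S(tz,t)\le C\min\{1,z^{-2}\}
\qquad\text{for }|\tau-\tau_j|\le\eta T .
\]
For large $z$ we have $dz/d\tau\le-\frac34z$, and $\zeta(-\infty)=\infty$.
Hence
\[
z_j(\tau_j+\tau)\ge ce^{-3\tau/4}\qquad\text{for }-\eta T\le\tau\le0 .
\]

We apply \eqref{T2} with $t'=e^{\tau_j-\eta T}$. If $m$ is large, the
first term satisfies
\[
F(v_j(t'),t')\le M_m(t')\,v_j(t')^{-m}
\le C_mT^m\eps^{3m\eta/4}/t'=o(\eps e^{-\tau_j}).
\]
Times after $e^{\tau_j+\eta T}$ contribute at most
$\eps\int kN=o(\eps e^{-\tau_j})$, by Lemma \ref{Lem:Apriori}. What
remains is $\eps e^{-\tau_j}$ times the integral of
\[
e^{-\tau}\,(tk)\,\calS\big(z_j(\tau_j+\tau),\tau_j+\tau\big)
\]
over a subinterval of $[-\eta T,\eta T]$. This integrand is bounded by
$Ce^{-|\tau|/2}$, which proves (i).

The integrand converges pointwise to
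$k_pe^{-\tau}\calS_p(\zeta(\tau))$. Here $k_p\in\{1,m_p\}$, and
$\calS_p$ is the function $S$ formed with $\Phi_p$. Let $\calI(\zeta)$
be the integral of this limit over $\R$. We have $\calS_p>0$ on
$(z_p,2z_p)$, so \eqref{Threshold} shows that $\calI(\zeta)>0$ if
$p>p_c$. Since $F\le N$, the characteristic $v_j$ then vanishes before
the time $\eps^{-\Sigma}$. Evaluating \eqref{T2} at that moment shows
that its level is
\[
T+\tau_j-\log\calI(\zeta)+o(1).
\]
Now $\calI(\zeta(\cdot-x))=e^{-x}\calI(\zeta)$. We choose $\zeta$ with
$\calI(\zeta)=1$. The characteristic that passes through $\zeta(-x)$ at
time $\tau_j$ then has level $T+\tau_j+x+o(1)$. Assertion (ii) follows
because characteristics are ordered by their levels.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:C}]
Let $\lim s_j/T\in(i+1,i+2)$, and apply Lemma \ref{Lem:Birth}(ii) with
$\tau_j=s_j-T$ and $p=\infty$. At the time $t=e^{\tau_j+L}$ we get
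\[
\frac{u(s_j+x,t)-u(s_j,t)}{D(s_j,t)}\longrightarrow
\frac{\zeta(L-x)^{2/3}-\zeta(L)^{2/3}}{\zeta(L-1)^{2/3}-\zeta(L)^{2/3}} .
\]
The right-hand side tends to $x$ as $L\to\infty$, because
$\zeta\to\frac12$ and $\zeta''/\zeta'=-V_\infty'(\zeta)\to0$. We let
$L=L_j\to\infty$ sufficiently slowly, using a diagonal argument for
rational $x$ and monotonicity in $x$. This shows that $s_j$ has exponent
$\infty$.
\end{proof}

\subsubsection{Collapse to a monodisperse state}

In the rest of Section \ref{sec:B} the datum is of class
$P\subset(0,\infty)$, so the solution is in phase $P$ on $[0,1)$. The
increments $q(s+1)-q(s)$ decay geometrically, so $f_0$ has bounded
support. Let $v_*$ be the characteristic that starts at the end of the
support, and $v_-$ the one that starts at $v_*(1)+1/T$.

On bounded time intervals we have $v_*\asymp1$, by \eqref{T1} and Lemma
\ref{Lem:Apriori}. On such intervals, distances between characteristics
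near or above $v_*$ therefore change only by bounded factors.

\begin{lemma}\label{Lem:Edge}
\begin{enumerate}
\item[(i)] The characteristic $v_*$ vanishes at a time
$t_*=\eps^{-1+o(1)}$, and $N_*:=N(t_*)\asymp\eps$. From $t_*$ until
$v_-$ vanishes we have $F(v_-(t),t)=(1+o(1))N_*$.
\item[(ii)] Let the solution have profile $p$ along $\tau_j$, with
$\lim\tau_j/T<1$. Then $z_*(\tau_j)\to z_p$. If in addition
$\lim\tau_j/T>0$, then $z_-(\tau_j)\to z_p^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use \eqref{T2} for $v_*$ with $t'=1$. On the one hand,
$\int kS\le\int kN\le C$. On the other hand, for $1\le t\le1+c$ the
interval $(\frac23v_*,v_*)$ contains at least $c$ particles by
\eqref{T1}, so that $kS\ge c$. Hence $F(v_*(t),t)\asymp\eps$ for
$t\ge1+c$. Since $F\le N$, the claims on $t_*$ and $N_*$ follow. By
\eqref{Feed} and dominated convergence, the number of particles between
$v_*$ and $v_-$ is at most
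\[
\eps\int_1^{t_*}k\,\min\{N,\,C(v_--v_*)^\alpha\}\,dt=o(\eps).
\]
This gives the last claim at $t=t_*$, and \eqref{T1} extends it to later
times.

(ii) For large $s\le(1-\eta)T$ we have $u_*-u(s+1,t)\le CD(s,t)$ at
$t=1$, by the geometric decay of the increments of $q$. By Lemma
\ref{Lem:Flow}(ii) this inequality persists. We use it at time $\tau_j$
with $s=n+L$. The position $z(n+L,\tau_j)$ tends to the point where
$F_p=m_pe^{-L}$, and this point tends to $z_p$ as $L\to\infty$. Thus
$z_*(\tau_j)\to z_p$.

The gap $g:=z_--z_*$ satisfies
\[
\frac{d}{d\tau}\log g=\lambda\,\frac{z_-^{1/3}-z_*^{1/3}}{z_--z_*}-1 .
\]
For $\tau_0\le\tau\le(1-\eta)T$, with a large constant $\tau_0$, the
pair $(\lambda,z_*)$ is close to $(\lambda_{p'},z_{p'})$ for some
$p'\in P$. Since $V_{p'}'(z_{p'})=-1/p'$, the right-hand side is at
least $c$ when $g\le c$. It is negative when $g\ge C$. As
$g(\tau_0)\asymp1/T$, we get $g\asymp1$ for
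$C\log T\le\tau\le(1-\eta)T$. Each limit of $z_-(\tau_j+\cdot)$ is
therefore a solution of $z'=-V_p(z)$ on $\R$ with values in
$[z_p+c,C]$. The only such solution is $z_p^+$.
\end{proof}

Let $0<\sigma<1$. We call $u_+$ a \emph{$\sigma$-characteristic} if it
is as in Lemma \ref{Lem:Birth}(i) for some $\tau_j$ with
$\tau_j/T\to\sigma$.

\begin{lemma}\label{Lem:Peak}
Let $u_+$ be a $\sigma$-characteristic, $d:=u_+-u_-$, and
$\bar\tau:=(1+\sigma)T/2$. Then
\begin{equation}\label{P1}
\frac{d}{u_-}\le Ce^{-c(\tau-\tau_j)}\quad\text{for }\tau_j\le\tau\le\bar\tau,
\qquad
\frac{d}{u_-}\le\eps^c\quad\text{for }e^{\bar\tau}\le t\le t_*,
\end{equation}
and for each $L\ge0$
\begin{equation}\label{P2}
\int_{e^{\tau_j+L}}^{t_*}\frac{\dot d}{u_-}\,dt\le Ce^{-cL}+o(1).
\end{equation}
Let $t_+$ be the first time after $t_*$ at which $d=u_-/T$. Then
$t_+-t_*\ge cT/N_*$. Uniformly on $[t_*,t_+]$ we have $N/N_*\to1$ and
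$N_*v_\pm\to1$, and all but $o(N_*)$ particles lie in $[v_-,v_+]$.
\end{lemma}

\begin{proof}
For $\tau_j\le\tau\le\bar\tau$, Lemma \ref{Lem:Edge}(ii) and
$\min_Pa_p>0$ give
\[
\frac{d}{d\tau}\log(z_+-z_-)\le\tfrac13\lambda z_-^{-2/3}-1\le-c .
\]
This proves the first estimate in \eqref{P1}. At time $\bar\tau$ we have
$u_--u_*\ge cu_-$, and hence $d/(u_--u_*)\le\eps^c$. By Lemma
\ref{Lem:Flow}(ii) this persists until $t_*$, which gives the second
estimate.

Lemma \ref{Lem:Flow}(i) gives $\dot d\le d/(3v_-)$. Up to $\bar\tau$ we
have $dt/v_-\le C\,d\tau$, so this part of the integral in \eqref{P2} is
at most $Ce^{-cL}$. For the rest we use
$1/(3v_-)\le\frac{d}{dt}\log(u_--u_*)$. Since $u_-\le C+\int_1^t\theta$,
this logarithm grows by at most $CT$. The rest of the integral is thus
at most $CT\eps^c$.

The time $t_+$ exists because $u_-$ eventually vanishes. On $[t_*,t_+]$,
Lemma \ref{Lem:Edge}(i) shows that $N/N_*\to1$ and that only $o(N_*)$
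particles lie below $v_-$. By Lemma \ref{Lem:Birth}(i), at most
$\eps^{\sigma-o(1)}N_*$ particles lie above $v_+$. By Corollary
\ref{Cor}(iii) their volume is $o(1)$. As $v_+/v_-\to1$, the constraint
$M_1=1$ gives $N_*v_\pm\to1$. Hence $\dot d\le N_*d$, and $d/u_-$ needs
a time of at least $cT/N_*$ to grow from $\eps^c$ to $1/T$.
\end{proof}

Every sequence $\eps\to0$ has a subsequence along which
$\frac12$-characteristics exist. Lemma \ref{Lem:Peak} therefore
completes the proof of Theorem \ref{Thm:Collapse}.

\subsubsection{Spreading of the peak}

\begin{proof}[Proof of Proposition \ref{Prop:B}]
Let $s_j=T+\tau_j$ with $\tau_j/T\to\sigma\in(0,1)$. We may assume that
the solution has a profile $p\in P$ along $\tau_j$, and we write
$a:=a_p>0$. By Lemma \ref{Lem:Birth}(ii) each $u(s_j+x,\cdot)$ is a
$\sigma$-characteristic. Let $d_x:=u(s_j+x,\cdot)-u_-$. At time
$\tau_j+L$ we have
\[
\frac{d_x}{d_0}\longrightarrow
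\frac{\zeta(L-x)^{2/3}-(z_p^+)^{2/3}}{\zeta(L)^{2/3}-(z_p^+)^{2/3}},
\]
and the right-hand side tends to $e^{ax}$ as $L\to\infty$. Lemma
\ref{Lem:Flow}(iv) and \eqref{P2} then give
\begin{equation}\label{Flank}
d_x(t_*)/d_0(t_*)\longrightarrow e^{ax}.
\end{equation}
This is the algebraic flank of the peak.

After passing to a further subsequence, let $u_+$ be a
$\frac\sigma2$-characteristic, with $d$ and $t_+$ as in Lemma
\ref{Lem:Peak}. By \eqref{P1} we have $d/d_0\le\eps^c$ at time $\tau_j$.
By Lemma \ref{Lem:Flow}(iv) and \eqref{P2} for $d_0$, we still have
$d/d_0\le C\eps^c$ at time $t_*$.

Put $\delta_x:=N_*^{2/3}d_x$. On $[t_*,t_+]$ we have $N_*^{2/3}u_-\to1$
uniformly, so \eqref{Char} gives
\begin{equation}\label{Frozen}
\dot\delta_x=(1+o(1))\,N_*H(\delta_x),\qquad
H(\delta):=\tfrac23\big(1-(1+\delta)^{-1/2}\big).
\end{equation}
On the same interval, Lemma \ref{Lem:Flow}(iv) and \eqref{Flank} give
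\begin{equation}\label{Dist}
\Big|\log\frac{\delta_x}{\delta_0}-ax\Big|
\le2\max\{\delta_0,\delta_x\}+o(1),\qquad
\frac{d}{d_0}\le C\eps^ce^{2\delta_0}.
\end{equation}
We have $\delta_0(t_*)\to0$. At $t_+$ the second inequality reads
$1/T\le C\eps^c\delta_0e^{2\delta_0}$, so $\delta_0(t_+)\to\infty$. The
level $s_j$ thus leaves the peak while the mean field is still frozen.

Let $R(\delta):=\int_1^\delta dx/H(x)$. Then
$R(\delta)=3\log\delta+\mathrm{const}+O(\delta)$ as $\delta\to0$, and
$R'\to\frac32$ as $\delta\to\infty$. Fix $x$, a small $\eta>0$ and a
large $L$. As long as $\delta_0\le\eta$, \eqref{Dist} and continuity
give $\delta_x\le C\delta_0$. At the time when $\delta_0=\eta$ we
therefore have
\[
R(\delta_x)-R(\delta_0)=3ax+O(\eta)+o(1).
\]
By \eqref{Frozen}, $\delta_0$ then reaches $L$ within a time
$O(1/N_*)$, during which the left-hand side changes by $o(1)$. Since
$\eta$ is arbitrary, $R(\delta_x)-R(L)\to3ax$ at the time when
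$\delta_0=L$.

We let $L=L_j\to\infty$ sufficiently slowly, and obtain times
$t_j^\circ\le t_+$ at which $\delta_x-\delta_0\to2ax$ for all $x$. Since
$n(t_j^\circ)=T+O(1)$, the sequence $s_j$ has exponent $\infty$.
\end{proof}

This completes the proof of Theorem \ref{Thm:Select}.

\subsection{Data below the threshold}\label{sec:Sharp}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}]
The function $\bar F(r):=F_0(v_*(1)-r)$ is regularly varying at $r=0$
with power $p$. If $X$ is a characteristic in the variable $v$, then
\[
\frac{d}{dt}(X-2v_*)=b(t)+\theta\big(X^{1/3}-(2v_*)^{1/3}\big),\qquad
b:=1-(2-2^{1/3})\,\theta v_*^{1/3}.
\]
By Lemma \ref{Lem:Edge}(ii), $b$ is close to $b_0:=-V_p(2z_p)>0$ for
large $t\le\eps^{-1+\eta}$. More precisely, there is $t_0$ such that
$b\ge b_0/2$ on $[t_0,\eps^{-1+\eta}]$, for each $\eta>0$ and all small
$\eps$.

Let $X_0$ be the lowest characteristic with $X_0\ge2v_*$ on $[1,t_0]$.
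It touches $2v_*$ at some time $t_1\in[1,t_0]$. Let $X_\delta$ be the
characteristic that starts at $X_0(1)-\delta$. We have
$X_0-X_\delta\asymp\delta$ on $[1,t_0+1]$, and $X_0-2v_*\ge b_0/2$ at
$t_0+1$. For small $\delta$ it follows that $X_\delta>2v_*$ on
$[t_0+1,\eps^{-1+\eta}]$.

We apply \eqref{T2} to $X_\delta$ with $t'=1$. Times after
$\eps^{-1+\eta}$ contribute at most $CT^2\eps^{1-\eta}$ to $\int kS$. At
earlier times, pairs with a member above $v_*$ contribute at most
$CX_\delta N\,F(v_*,t)\le CT^2\eps$ to $S$. Let $S^0$ be the
contribution of the pairs with $x,y\le v_*$, which vanishes when
$X_\delta\ge2v_*$. For $t\ge t_0+1$ we obtain
\begin{equation}\label{Front}
\frac{F(X_\delta(t),t)}{\eps}=(1+o(1))\Psi(\delta)+O(\eps^{1-2\eta}),
\qquad\Psi(\delta):=\int_1^{t_0+1}k\,S^0(X_\delta,t)\,dt .
\end{equation}

Let $\delta=\eps^{\rho+o(1)}$ with $0<2p\rho<1$. The error in \eqref{T1}
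is then negligible compared with $\bar F(\delta)$. Both members of a
pair counted in $S^0$ lie within a distance $C\delta$ of $v_*$.
Conversely, $2v_*-X_\delta\ge c\delta$ on a time interval of length
$c\delta$ next to $t_1$. Hence
\[
c\,\delta\,\bar F(\delta)^2\le\Psi(\delta)\le C\,\bar F(\delta)^2 .
\]
Let $\delta(s):=X_0(1)-v(s,1)$. Since $\eta$ is arbitrary and
characteristics are ordered by their levels, \eqref{Front} gives
\[
\eps^{\sigma/(2p)+o(1)}\le\delta\big((1+\sigma)T\big)
\le\eps^{\sigma/(2p+1)-o(1)}\qquad\text{for }0<\sigma<1 .
\]

To prove the first assertion, choose $0<\sigma_1<\sigma_2<1$ with
$\sigma_1/(2p)<\sigma_2/(2p+1)$. Consider $D(s,1)$ as $s$ runs in unit
steps from $(1+\sigma_1)T$ until it passes $(1+\sigma_2)T$. The sum of
these $O(T)$ numbers is at least $\eps^{\sigma_1/(2p)+o(1)}$, while the
last one is at most $\eps^{\sigma_2/(2p+1)-o(1)}$. So for one of these
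levels
\[
D(s+1,t)\le e^{-c}D(s,t)
\]
at $t=1$, and by Lemma \ref{Lem:Flow}(ii) also at all later times. Let
$\calC\subset(1,2)$ be a compact neighborhood of
$[1+\sigma_1,1+\sigma_2]$, and suppose that
$\sup_{\sigma\in\calC}\Delta_\infty(\sigma T)\to0$ along a sequence. At
time $t(s-L)$, the position $z$ of the level $s+x$ then tends to
$Z(L+x)$, where $Z'=V_\infty(Z)$ and $Z(0)=0$. As $Z''/Z'\to0$, the
limit of $D(s+1)/D(s)$ is arbitrarily close to $1$ if $L$ is large. This
is a contradiction.

For the second assertion let $f_0=\Phi_p$. By Lemma \ref{Lem:Apriori}
and \eqref{T1}, the solutions are compact on bounded time intervals, and
each limit as $\eps\to0$ is a volume-preserving solution of \eqref{LSW}
with datum $\Phi_p$. For compactly supported data such a solution is
unique \cite{NP2}. Hence $\theta\to\lambda_pt^{-1/3}$ and $b\to b_0$,
uniformly on bounded time intervals. We can thus take $t_0=1$ and
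$X_0(1)=2z_p$.

For $\delta$ as above, $S^0(X_\delta,t)$ now vanishes unless
$t-1\le C\delta$. For such $t$ we have
\[
2v_*-X_\delta=\delta-b_0(t-1)+o(\delta),
\]
and the interval $(v_*-r\delta,v_*)$ contains $(r^p+o(1))\bar F(\delta)$
particles, locally uniformly in $r$. Since $\bar F(\delta)/\delta^p$ has
a positive limit, it follows that
$\Psi(\delta)=(C_0+o(1))\,\delta^{2p+1}$ with a constant $C_0>0$. By
\eqref{Front},
\[
\delta(s)=(1+o(1))\big(e^{T-s}/C_0\big)^{1/(2p+1)}
\]
whenever $\lim s/T\in(1,2)$. The levels on $(1,2)$ are therefore of
class $\{2p+1\}$, with $t_j^\circ=1$, and Proposition \ref{Prop:A}
concludes the proof.
\end{proof}

\end{document}
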